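\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The 2D degenerate Zakharov system]{Large data global well-posedness for the 2D degenerate Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the degenerate Zakharov system of laser--plasma interaction is globally well-posed in $\R^2$ for data of any size, although its Hamiltonian is not coercive. No longitudinal regularity is needed, the transverse Sobolev norms stay bounded for all times, and the acoustic component scatters. The proof rests on a global bilinear estimate for the 1D Schr\"odinger equation with a real potential in $L^2_{t,x}$.
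\end{abstract}
\maketitle

This paper solves the global Cauchy problem for the degenerate Zakharov system in two space dimensions:
\begin{equation}\label{DZ}
\begin{cases}
i(\de_t+\de_z)u+\de_x^2u=nu,\qquad (t,x,z)\in[0,\infty)\times\R^2,\\
\de_t^2n-\de_x^2n=\de_x^2|u|^2 .
\end{cases}
\end{equation}
Here $u$ is the complex envelope of a laser beam that travels in the direction $z$, and the real function $n$ is the fluctuation of the ion density. Neither equation disperses in $z$. With $|D|=(-\de_x^2)^{1/2}$ and $N=n+i|D|^{-1}\de_tn$, the problem takes the form
\begin{equation}\label{DZ1}
\begin{cases}
i(\de_t+\de_z)u+\de_x^2u=(\Re N)u,\\
i\de_tN-|D|N=|D||u|^2,\\
(u,N)(0)=(u_0,N_0).
\end{cases}
\end{equation}
We work in the spaces $H^{s,s'}=H^{s'}(\R_z;H^s(\R_x))$, and we put $Z^r=H^{r+\frac12,0}\times H^{r,0}$ for $r\ge0$. A \emph{solution} on $[0,T]$ is a pair in $C([0,T];Z^0)$ that satisfies the Duhamel formulas of \eqref{DZ1}. The products make sense because $H^{1/2}(\R)\subset L^4(\R)$.

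The question of well-posedness for this model, with two transverse variables, goes back to Colin and Colin \cite{CC}. Local solutions were constructed by Linares, Ponce and Saut \cite{LPS}, and the regularity was lowered by Barros and Linares \cite{BL} and by Herr, Kato, Kinoshita and Spitz \cite{HKKS}. Kato \cite{K} treated every dimension $d\ge2$. For \eqref{DZ1} he obtained local well-posedness in $H^{s,s'}\times H^{s-\frac12,s'}$ for $s,s'>\frac12$. The periodic problem is instead strongly ill-posed, as shown by Colin and M\'etivier \cite{CM}.

All these existence results are local in time. Global well-posedness is left as an open problem in \cite{K}, and to our knowledge it has remained open even for small data. The obstruction is visible in the Hamiltonian
\[
\int_{\R^2}\Big(|\de_xu|^2+\Im(\bar u\,\de_zu)+n|u|^2+\tfrac12|N|^2\Big)dx\,dz .
\]
Its second term has no sign and is not controlled by the others. Thus the energy argument that works for the usual Zakharov system gives nothing here.

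Our main result is stated in the class of solutions whose density is square integrable along the light rays:
\begin{equation}\label{class}
\operatorname*{ess\,sup}_{\sigma\in\R}\int_0^T\!\!\int_\R|n(t,x,\sigma+t)|^2dx\,dt<\infty .
\end{equation}

\begin{thm}\label{main}
Let $r\ge0$ and $(u_0,N_0)\in Z^r$. Then \eqref{DZ1} has a solution $(u,N)\in C([0,\infty);Z^r)$. On each interval $[0,T]$ it satisfies \eqref{class}, and it is the only solution that does. Moreover:
\begin{enumerate}
\item[(i)] $\sup_{t\ge0}\|(u,N)(t)\|_{Z^r}$ is bounded in terms of $r$ and $\|(u_0,N_0)\|_{Z^r}$, and with an absolute constant $C$,
\[
\sup_{t\ge0}\|N(t)\|_{L^2}\le\big(\|N_0\|_{L^2}+C\|u_0\|_{L^2}\|u_0\|_{H^{\frac12,0}}\big)e^{C\|u_0\|_{L^2}^2};
\]
\item[(ii)] $e^{it|D|}N(t)$ converges in $H^{r,0}$ as $t\to\infty$;
\item[(iii)] for each $T$ the flow map $Z^r\to C([0,T];Z^r)$ is of class $C^\infty$, and each of its derivatives is bounded on bounded sets.
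\end{enumerate}
\end{thm}

Even the local part of this statement goes beyond \cite{K}, since it allows $s=\frac12$ and $s'=0$. Longitudinal regularity, when present, is propagated. In particular all the solutions of \cite{K} in dimension two are global.

\begin{cor}\label{reg}
Let $s\ge\frac12$, $s'\ge0$ and $X=H^{s,s'}\times H^{s-\frac12,s'}$. For data in $X$ the solution of Theorem \ref{main} lies in $C([0,\infty);X)$, and the flow map $X\to C([0,T];X)$ is continuous for each $T$. If $s'>\frac12$, the solution is unique in $C([0,T];X)$. Data in $H^\infty(\R^2)$ give solutions that remain in $H^\infty(\R^2)$.
\end{cor}

Neither the sign of the coupling nor the propagation law of the long wave plays a role in the proof. Hence it also applies to the two-dimensional long wave--short wave resonance system of Oikawa, Okamura and Funakoshi \cite{OOF}:
\begin{equation}\label{LS}
i(\de_t+\de_z)u+\de_x^2u=nu,\qquad \de_tn=\beta\,\de_x|u|^2,\qquad\beta\in\R .
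\end{equation}

\begin{cor}\label{lwsw}
Theorem \ref{main} and Corollary \ref{reg} hold for \eqref{LS}, with $n$ in place of $N$, the identity in place of $e^{it|D|}$, and constants that depend on $\beta$.
\end{cor}

We do not treat two transverse variables. In that case the solutions independent of $z$ solve the planar Zakharov system, which admits blow-up \cite{GM}. Since the speed of propagation in $z$ is finite, no result for arbitrary data can be expected there.

The second problem that we study is linear. Along each ray $z=\sigma+t$, the first equation of \eqref{DZ} reduces to
\begin{equation}\label{lin}
i\de_tu+\de_x^2u=Vu,\qquad u(0)=\varphi,\qquad (t,x)\in[0,T]\times\R .
\end{equation}

\begin{thm}\label{linear}
Let $r\ge0$, let $V\in L^2(0,T;H^r)$ be real, and let $\varphi\in H^{r+\frac12}$. Then \eqref{lin} has a solution $u\in C([0,T];H^{r+\frac12})$, which is unique in $L^2(0,T;H^{\frac12})$. Set $G=\|V\|_{L^2_{t,x}}$ and $A_r=\|\varphi\|_{H^{r+\frac12}}+\|V\|_{L^2H^r}\|\varphi\|_{H^{\frac12}}$. Then
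\begin{gather}
\big\|\de_x|u|^2\big\|_{L^2_{t,x}}\le C\|\varphi\|_{L^2}\big(\|\varphi\|_{\dot H^{\frac12}}+G\|\varphi\|_{L^2}\big),\label{key}\\
\|u\|_{L^\infty H^{r+\frac12}}\le C_{r,G}A_r,\qquad
\big\|\de_x|u|^2\big\|_{L^2H^r}\le C_{r,G}\|\varphi\|_{H^{\frac12}}A_r .\label{tame}
\end{gather}
The constant $C$ is absolute, and $C_{r,G}$ depends only on $r$ and on an upper bound for $G$. In particular neither depends on $T$.
\end{thm}

The essential point is that \eqref{key} is \emph{linear} in $G$. Each ray generates sound in proportion to the sound it meets, so a Gronwall argument in the ray parameter $\sigma$ closes. The power of $G$ cannot be lowered, as one sees by taking $V=-2\operatorname{sech}^2x$ and $u=e^{it}\operatorname{sech}x$ with $T$ large.

For $V=0$, \eqref{key} is a null form estimate of the type proved by Ozawa and Tsutsumi \cite{OT}. Our basic tool is the interaction identity of Planchon and Vega \cite{PV} (see also \cite{CGT}). We use it in frequency localized form together with Tao's frequency envelopes \cite{T}, a combination developed by Ifrim and Tataru \cite{IT}. The idea of globalizing through the mass and a linear bound on the growth of the wave, with no use of the energy, appears in the work of Colliander, Holmer and Tzirakis \cite{CHT} on the 1D Zakharov system.

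\section{Proof of Theorem \ref{linear}}

In this section $I$ is a compact time interval, $\|\cdot\|_p$ is the norm of $L^p(I\times\R)$, $(f,g)=\int_\R f\bar g\,dx$ and $w^h(x)=w(x+h)$. The letters $\la,\mu,\nu$ denote elements of $\{1,2,4,\dots\}$.

Fix a smooth, real, even function $\chi$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Let $P_1$ and $P_\la$, $\la\ge2$, have the symbols $\chi(\xi)$ and $\chi(\xi/\la)-\chi(2\xi/\la)$, and write $u_\la=P_\la u$. If $w$ has spectrum in $[-2\la,2\la]$, then $\de_xw=\la\int m(h)w^hdh$ with $\|m\|_{L^1}\lesssim1$. Hence a derivative of $w$ costs a factor $\la$ in any estimate that is uniform in the translations of $w$.

We call $\la$ and $\mu$ \emph{separated} if $\max(\la,\mu)\ge8\min(\la,\mu)$. In that case the spectrum of $u_\la\bar v_\mu$ lies in $\{|\xi|\ge\max(\la,\mu)/4\}$, and so
\begin{equation}\label{sep}
\|u_\la v_\mu\|_2\lesssim(\la+\mu)^{-1}\|\de_x(u_\la\bar v_\mu)\|_2 .
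\end{equation}

Let $w_1,w_2\in C^1(I;H^\infty)$. For $k=1,2$ we put
\[
f_k=(i\de_t+\de_x^2)w_k,\qquad \rho_k=|w_k|^2,\qquad j_k=2\Im(\bar w_k\de_xw_k),
\]
and we consider the functional
\[
\mathcal I(t)=\iint_{y<x}\big(\rho_1(y)j_2(x)-j_1(y)\rho_2(x)\big)dy\,dx .
\]
Given real functions $J$ and $R$, we denote by $T_{J,R}$ the symmetric operator
\[
T_{J,R}w=Jw+iR\,\de_xw+i\de_x(Rw).
\]

\begin{lem}\label{ident}
Let $(J_1,R_1)=\int_{-\infty}^x(j_1,\rho_1)$ and $(J_2,R_2)=\int_x^{\infty}(j_2,\rho_2)$. Then
\begin{equation}\label{mor}
\frac{d\mathcal I}{dt}=4\|\de_x(w_1\bar w_2)\|_{L^2_x}^2+2\Im(f_1,T_{J_2,R_2}w_1)-2\Im(f_2,T_{J_1,R_1}w_2).
\end{equation}
\end{lem}

\begin{proof}
Dropping the index $k$ and setting $e=4|w_x|^2-\rho_{xx}$, we have
\[
\de_t\rho+\de_xj=2\Im(\bar wf),\qquad\de_tj+\de_xe=2\Re(\bar fw_x-\bar wf_x).
\]
The flux terms contribute to $d\mathcal I/dt$ the quantity
\begin{align*}
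\int(\rho_1e_2+\rho_2e_1-2j_1j_2)
&=\int\big(4\rho_1|\de_xw_2|^2+4\rho_2|\de_xw_1|^2+2\de_x\rho_1\de_x\rho_2-2j_1j_2\big)\\
&=4\int|\de_x(w_1\bar w_2)|^2 .
\end{align*}
For the source terms, an integration by parts gives
\[
\int\big(2J\Im(\bar wf)-2R\Re(\bar fw_x-\bar wf_x)\big)=2\Im(f,T_{J,R}w).\qedhere
\]
\end{proof}

\begin{lem}\label{bil}
Let $w_1$ and $w_2$ have spectrum in $[-2\la,2\la]$ and $[-2\mu,2\mu]$, and put $[w_k]^2=\|w_k\|_{L^\infty L^2}^2+\sup_h\|f_kw_k^h\|_1$. Then
\[
\|\de_x(w_1\bar w_2)\|_2\lesssim(\la+\mu)^{\frac12}[w_1][w_2].
\]
\end{lem}

\begin{proof}
Bernstein's inequality gives
\begin{equation}\label{weights}
\begin{gathered}
|\mathcal I|\lesssim(\la+\mu)\|w_1\|_{L^\infty L^2}^2\|w_2\|_{L^\infty L^2}^2,\\
\|J_2\|_\infty+\la\|R_2\|_\infty\lesssim(\la+\mu)\|w_2\|^2_{L^\infty L^2},
\end{gathered}
\end{equation}
and the analogous bound for $J_1,R_1$. Next, let $f$ and $w$ have spectrum in $[-2\la,2\la]$. Since $(f,\de_x(Rw))=-(\de_xf,Rw)$, we have
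\begin{equation}\label{L1}
\int_I|(f,T_{J,R}w)|\,dt\lesssim(\|J\|_\infty+\la\|R\|_\infty)\sup_h\|fw^h\|_1 .
\end{equation}
It remains to integrate \eqref{mor} over $I$.
\end{proof}

We first consider small and smooth potentials. Part (a) of the next proposition is the global estimate. Part (b) will give the dependence on $V$.

\begin{prop}\label{small}
For each $r\ge0$ there is $\ep>0$ with the following property. Let $V\in C(I;H^\infty)$ satisfy $\|V\|_2\le\ep$, and let $u$ solve $i\de_tu+\de_x^2u=Vu$ with datum $\varphi\in H^\infty$ at the left endpoint of $I$. Put $A=\|\varphi\|_{H^{1/2}}$, and define $A_r$ as in Theorem \ref{linear}.
\begin{enumerate}
\item[(a)] If $V$ is real, then $\|u\|_{L^\infty H^{r+1/2}}\lesssim A_r$ and $\|\de_x|u|^2\|_{L^2H^r}\lesssim AA_r$.
\item[(b)] If $V$ is complex and $|I|\le1$, then $\|u\|_{L^\infty H^{r+1/2}}\lesssim A_r$. If $(V',\varphi',u')$ is a second such triple, then $\|\de_x(u\bar u')\|_{L^2H^r}\lesssim A_rA'+AA_r'$.
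\end{enumerate}
The constants depend only on $r$.
\end{prop}

\begin{proof}
We may assume $\varphi\ne0$ and $\ep\le1$. Until $\ep$ is fixed, the implicit constants do not depend on it.

\smallskip\noindent\emph{Step 1: the envelope.} Define
\[
\alpha_\la=\|\varphi_\la\|_{L^2}+\ep^{-1}A\la^{-\frac12}\|V_\la\|_2,\qquad
\ga_\la=\sum_\mu\min\{1,(\mu/\la)^{r+1}\}\,\alpha_\mu .
\]
Then $\alpha_\la\le\ga_\la$ and $0<\ga_{2\la}\le\ga_\la\le2^{r+1}\ga_{2\la}$. By Schur's test and the Cauchy--Schwarz inequality,
\begin{equation}\label{env}
\sum_\la\ga_\la\lesssim\Big(\sum_\la\la\ga_\la^2\Big)^{\frac12}\lesssim A,\qquad
\Big(\sum_\la\la^{2r+1}\ga_\la^2\Big)^{\frac12}\lesssim\ep^{-1}A_r .
\end{equation}
Let $K$ be the least constant such that, for all $\la,\mu,h$,
\begin{equation}\label{boot}
\|u_\la\|_{L^\infty L^2}\le K\ga_\la,\qquad
\|\de_x(u_\la\bar u_\mu^h)\|_2\le K^2(\la+\mu)^{\frac12}\ga_\la\ga_\mu .
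\end{equation}
In case (b) we also require $\|u_\la\|_4\le K\ga_\la$. The constant $K$ is finite, because $u\in C(I;H^\infty)$ and $\ga_\la\ge\la^{-r-1}\ga_1$. We shall prove that
\begin{equation}\label{goal}
K^4\lesssim1+\ep K^4 ,
\end{equation}
which gives $K\lesssim1$ once $\ep$ is small.

\smallskip\noindent\emph{Step 2: separated frequencies.} Let $\tilde u$ be the sum of the $u_\mu$ with $\la/4\le\mu\le4\la$, and define $\tilde V$ in the same way. Then $P_\la\tilde u=u_\la$, and
\[
(i\de_t+\de_x^2)u_\la=P_\la(V\tilde u)+g_\la,\qquad
g_\la=\sum_{\mu\le\la/8}P_\la(\tilde Vu_\mu)+\sum_{\mu\ge8\la}P_\la(Vu_\mu).
\]
The definition of $\alpha_\nu$ gives $\|\tilde V\|_2\lesssim\ep A^{-1}\la^{1/2}\ga_\la$. Together with \eqref{env} and the monotonicity of $\ga$, this yields
\begin{equation}\label{sum}
\|\tilde V\|_2\sum_{\mu\le\la/8}\la^{-\frac12}\ga_\mu+\|V\|_2\sum_{\mu\ge8\la}\mu^{-\frac12}\ga_\mu\lesssim\ep\ga_\la .
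\end{equation}
By \eqref{sep} and \eqref{boot}, separated frequencies satisfy
\begin{equation}\label{prod}
\|u_\mu u_\la^h\|_2\lesssim K^2(\la+\mu)^{-\frac12}\ga_\la\ga_\mu .
\end{equation}
The kernel $k$ of $P_\la$ is bounded in $L^1$. Hence \eqref{sum}, \eqref{prod} and the Cauchy--Schwarz inequality give
\begin{equation}\label{far}
\sup_h\|g_\la u_\la^h\|_1\lesssim\ep K^2\ga_\la^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: proof of \eqref{goal} in case (a).} On long intervals the product $\tilde uu_\la$ is not controlled in $L^2$. We use the reality of $V$ to put a derivative on it.

Let $J,R$ be real and bounded, and let $\mathcal T=P_\la T_{J,R}P_\la$. This operator has a Hermitian kernel $\mathcal T(x,y)$, and $H(y,h)=\mathcal T(y+h,y)$ is given by
\begin{align*}
H(y,h)={}&\int k(h-\theta)k(\theta)J(y+\theta)\,d\theta\\
&+i\int\big(k(h-\theta)k'(\theta)+k'(h-\theta)k(\theta)\big)R(y+\theta)\,d\theta .
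\end{align*}
We have $(P_\la(V\tilde u),T_{J,R}u_\la)=(V\tilde u,\mathcal T\tilde u)$. Since $V$ is real, symmetrization gives
\[
\Im(V\tilde u,\mathcal T\tilde u)=-\frac12\Im\iint\big(V(y+h)-V(y)\big)H(y,h)\,\overline{\tilde u(y+h)}\,\tilde u(y)\,dy\,dh .
\]
Now $V(y+h)-V(y)$ is the $y$-derivative of $\int_0^hV(y+\theta)d\theta$, whose norm in $L^2(I\times\R)$ is at most $\ep|h|$. We integrate by parts in $y$, and we use the bounds
\[
\iint|h||k(h-\theta)k(\theta)|\,d\theta\,dh\lesssim\la^{-1},\qquad
\iint|h||k(h-\theta)k'(\theta)|\,d\theta\,dh\lesssim1 ,
\]
the second of which also holds with $k$ and $k'$ interchanged. When the derivative falls on $\tilde u\,\overline{\tilde u^h}$, we apply \eqref{boot}. The term $g_\la$ is estimated by \eqref{L1} and \eqref{far}. Altogether,
\begin{equation}\label{source}
\begin{split}
\int_I\big|\Im(P_\la(Vu),T_{J,R}u_\la)\big|dt\lesssim{}&\ep K^2\ga_\la^2\big(\|J\|_\infty+\la\|R\|_\infty\big)\\
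&+\ep\sup_{h,\theta}\big\|\big(\la^{-1}|\de_xJ|+|\de_xR|\big)^\theta\,\tilde u\,\tilde u^h\big\|_2 .
\end{split}
\end{equation}
Since $\frac d{dt}\|u_\la\|_{L^2}^2=2\Im(P_\la(Vu),u_\la)$, the choice $J=1$, $R=0$ gives
\begin{equation}\label{mass}
\|u_\la\|_{L^\infty L^2}^2\lesssim(1+\ep K^2)\ga_\la^2 .
\end{equation}

To treat the last term of \eqref{source}, we claim that for all $\mu$ and all translations,
\begin{equation}\label{quartic}
\|u_\mu^{h_1}u_\mu^{h_2}\tilde u^{h_3}\tilde u^{h_4}\|_2\lesssim K^4\la^{\frac12}\ga_\la^2\ga_\mu^2 .
\end{equation}
Apply the Gagliardo--Nirenberg inequality $\|\rho\|_{L^4}^2\lesssim\|\de_x\rho\|_{L^2}\|\rho\|_{L^1}$ to $\rho=|u_\nu|^2$. By \eqref{boot} we get $\|u_\nu\|_8\lesssim K\nu^{1/8}\ga_\nu$, and this proves \eqref{quartic} if $\mu<32\la$. If $\mu\ge32\la$, then $\mu$ is separated from every frequency in $\tilde u$. We bound $u_\mu^{h_1}\tilde u^{h_3}$ in $L^2$ by \eqref{prod}, and the other two factors in $L^\infty$ by Bernstein's inequality. This produces the factor $\mu^{-1/2}\mu^{1/2}\la^{1/2}$, as claimed.

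We now apply Lemma \ref{ident} to $w_1=u_\la$ and $w_2=u_\mu^h$. Here $|\de_xR_2|=|w_2|^2$ and $|\de_xJ_2|\le2|w_2||\de_xw_2|$. By \eqref{source}, \eqref{weights} and \eqref{quartic}, the integral over $I$ of the first source term in \eqref{mor} is bounded by a multiple of
\[
\ep K^4\big(\la+\mu+(\mu/\la+1)\la^{\frac12}\big)\ga_\la^2\ga_\mu^2\lesssim\ep K^4(\la+\mu)\ga_\la^2\ga_\mu^2 .
\]
The second source term obeys the same bound, by exchanging $\la$ and $\mu$ and translating. We estimate $\mathcal I$ by \eqref{weights} and \eqref{mass}, and we obtain
\begin{equation}\label{closed}
\|\de_x(u_\la\bar u_\mu^h)\|_2^2\lesssim(1+\ep K^4)(\la+\mu)\ga_\la^2\ga_\mu^2 .
\end{equation}
Together with \eqref{mass}, this proves \eqref{goal}.

\smallskip\noindent\emph{Step 4: proof of \eqref{goal} in case (b).} The $L^4$ bounds give $\|P_\la(V\tilde u)u_\la^h\|_1\lesssim\ep K^2\ga_\la^2$. Adding \eqref{far} and using the identity for $\frac d{dt}\|u_\la\|_{L^2}^2$, we get
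\begin{equation}\label{brack}
[u_\la]^2\lesssim\|\varphi_\la\|_{L^2}^2+\ep K^2\ga_\la^2\le(1+\ep K^2)\ga_\la^2 .
\end{equation}
Thus \eqref{mass} holds, and \eqref{closed} follows from Lemma \ref{bil}.

It remains to estimate $\|u_\la\|_4$. Since $|I|\le1$, the $L^8_tL^4_x$ Strichartz estimate gives $\|e^{it\de_x^2}v_0\|_4\lesssim\|v_0\|_{L^2}$. Let $v=e^{it\de_x^2}P_\la v_0$ with $\|v_0\|_{L^2}=1$. Then $\|u_\mu v\|_2\lesssim Km_\mu\ga_\mu$, where $m_\mu=(\la+\mu)^{-1/2}$ if $\la,\mu$ are separated, and $m_\mu=1$ otherwise. Indeed, in the first case we use \eqref{sep}, Lemma \ref{bil} and the bound $[u_\mu]\lesssim K\ga_\mu$, which follows from \eqref{boot} and the first inequality in \eqref{brack}. In the second case we use H\"older's inequality.

By duality and the Strichartz estimate, the operator
\[
W\longmapsto\int_Ie^{i(t-t')\de_x^2}P_\la\big(W(t')u_\mu(t')\big)dt'
\]
maps $L^2(I;L^2)$ to $L^4(I;L^4)$ with norm $\lesssim Km_\mu\ga_\mu$. The Christ--Kiselev lemma \cite{CK} states that an integral operator from $L^p(I;X)$ to $L^q(I;Y)$, with $p<q$, keeps its bound up to a constant when the integration is restricted to $t'<t$. Therefore Duhamel's formula and \eqref{sum} give $\|u_\la\|_4\lesssim(1+\ep K)\ga_\la$. This completes the proof of \eqref{goal}.

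\smallskip\noindent\emph{Step 5: summation.} We fix $\ep$ so that $K\lesssim1$. The bound on $\|u\|_{L^\infty H^{r+1/2}}$ follows from \eqref{boot} and \eqref{env}. Moreover
\[
\|\de_x(u_\la\bar u'_\mu)\|_2\lesssim(\la+\mu)^{\frac12}\ga_\la\ga_\mu' .
\]
In case (a), where $u'=u$, this is \eqref{boot}. In case (b) it follows from \eqref{brack} and Lemma \ref{bil}.

The terms with $\mu\le\la/8$ have spectrum in $\{|\xi|\sim\la\}$. By almost orthogonality, their sum has norm in $L^2H^r$ at most a multiple of
\[
\Big(\sum_\la\la^{2r+1}\ga_\la^2\Big)^{\frac12}\sum_\mu\ga_\mu'\lesssim A_rA' .
\]
In the same way the terms with $\la\le\mu/8$ contribute $\lesssim AA'_r$. The remaining terms have spectrum in $\{|\xi|\lesssim\la\}$, and they contribute $\lesssim\sum_\la\la^{r+1/2}\ga_\la\ga_\la'\lesssim A_rA'$.
\end{proof}

Let $U(V)\varphi$ denote the solution of \eqref{lin}, and put
\[
Q(V)[\varphi,\psi]=\de_x\big(U(V)\varphi\cdot\overline{U(\bar V)\psi}\big).
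\]
For real $V$ we have $Q(V)[\varphi,\varphi]=\de_x|U(V)\varphi|^2$.

\begin{prop}\label{smooth}
Let $r\ge0$ and $T>0$. The maps $U$ and $Q$ extend by continuity to all complex $V\in L^2(0,T;H^r)$ and all $\varphi,\psi\in H^{r+\frac12}$, and they are of class $C^\infty$ in $V$. For $\|V\|_{L^2H^r}\le\Lambda$ and $m\ge0$, their derivatives satisfy
\begin{gather*}
\|D_V^mU(V)\varphi\|\le C\|\varphi\|_{H^{r+\frac12}},\\
\|D_V^mQ(V)[\varphi,\psi]\|\le C\|\varphi\|_{H^{r+\frac12}}\|\psi\|_{H^{r+\frac12}},
\end{gather*}
as multilinear maps with values in $C([0,T];H^{r+\frac12})$ and in $L^2(0,T;H^r)$ respectively. Here $C=C(m,r,T,\Lambda)$.
\end{prop}

\begin{proof}
Let first $V\in C([0,T];H^\infty)$ and $\varphi,\psi\in H^\infty$. We can split $[0,T]$ into at most $1+T+\Lambda^2/\ep^2$ intervals of length at most $1$, on each of which $\|V\|_2\le\ep$. Iterating Proposition \ref{small}(b), we get the bounds for $m=0$.

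The Dyson series shows that $U(V)\varphi$ and $Q(V)[\varphi,\psi]$ are entire functions of $V$ on each finite-dimensional complex space of such potentials. The bounds for $m\ge1$ then follow from Cauchy's inequalities on the ball of radius $\Lambda+1$. Thus each derivative is Lipschitz on bounded sets, and we conclude by density.
\end{proof}

\noindent\emph{Proof of Theorem \ref{linear}.}
Proposition \ref{smooth} provides a solution, and it reduces the estimates to the case of smooth $V$ and $\varphi\ne0$. For $\kappa>0$ we rescale:
\[
u^{(\kappa)}=\kappa^{-\frac12}u(\kappa^{-2}t,\kappa^{-1}x),\qquad V^{(\kappa)}=\kappa^{-2}V(\kappa^{-2}t,\kappa^{-1}x).
\]
This preserves the equation and $M=\|\varphi\|_{L^2}^2$. It divides $P=\|\varphi\|_{\dot H^{1/2}}^2$ by $\kappa$, and it divides both $G$ and $\|\de_x|u|^2\|_{L^2_{t,x}}$ by $\kappa^{1/2}$. If $\kappa^{1/2}\ge G/\ep$, Proposition \ref{small}(a) with $r=0$ gives
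\[
\big\|\de_x|u|^2\big\|_{L^2_{t,x}}\lesssim\kappa^{\frac12}M+\kappa^{-\frac12}P .
\]
The choice $\kappa^{1/2}=G/\ep+(P/M)^{1/2}$ proves \eqref{key}. To get \eqref{tame}, we apply Proposition \ref{small}(a) with the given $r$ and $\kappa^{1/2}=1+G/\ep$. The rescaling changes the Sobolev norms only by factors controlled by $r$ and $G$.

For uniqueness, let $w\in L^2(0,T;H^{1/2})$ be a solution with zero datum. Then $Vw\in L^1L^{4/3}$, so $w\in C([0,T];H^{-1/4})$. Given $t_0\le T$, time reversal provides a solution $v\in C([0,t_0];H^{1/2})$ with any prescribed value $v(t_0)\in H^{1/2}$. With $\Pi=\sum_{\mu\le\la}P_\mu$ we have
\[
(\Pi w(t_0),v(t_0))=i\int_0^{t_0}\big((\Pi w,Vv)-(Vw,\Pi v)\big)dt .
\]
As $\la\to\infty$, $\Pi w\to w$ in $L^2L^4$ and $\Pi v\to v$ in $L^\infty L^4$. Since $V$ is real, the right-hand side tends to $0$. Hence $w(t_0)=0$.
\hfill$\Box$

\section{Proof of Theorem \ref{main}}

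We fix $T>0$. For a function $f(t,x,z)$ we now write $f^\sigma(t)=f(t,\cdot,\sigma+t)$ for its restriction to a ray. We abbreviate $E=L^2(0,T;H^r)$, and we let $Y$ be the Banach space of bounded continuous maps $\sigma\mapsto W^\sigma$ from $\R$ to $E$. Finally we put
\[
m(\sigma)=\|u_0(\cdot,\sigma)\|_{L^2}^2,\qquad a(\sigma)=\|u_0(\cdot,\sigma)\|_{H^{r+\frac12}}^2 .
\]
Both functions are integrable on $\R$.

\begin{lem}\label{wave}
Let $N_0\in H^{r,0}$ and $\int\|F^\sigma\|_Ed\sigma<\infty$, and let $N$ solve $i\de_tN-|D|N=F$ with $N(0)=N_0$. Then $N\in C([0,T];H^{r,0})$, the family $(N^\sigma)$ belongs to $Y$, and for $0\le t'\le t\le T$,
\begin{gather}
\big\|e^{it|D|}N(t)-e^{it'|D|}N(t')\big\|_{H^{r,0}}\le\int_\R\|F^\sigma\|_{L^2(t',t;H^r)}d\sigma,\label{w1}\\
\|N^\sigma\|_E\le\|N_0\|_{H^{r,0}}+\int_\sigma^\infty\|F^{\sigma'}\|_E\,d\sigma' .\label{w2}
\end{gather}
\end{lem}

\begin{proof}
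The point $(\tau,z)$ lies on the ray $\sigma=z-\tau$. So Duhamel's formula reads
\[
e^{it|D|}N(t,\cdot,z)=N_0(\cdot,z)-i\int_{z-t}^ze^{i(z-\sigma)|D|}F^\sigma(z-\sigma)\,d\sigma .
\]
Minkowski's inequality in $L^2_zH^r_x$ gives \eqref{w1}, and hence the continuity in $t$. On the ray $z=\sigma+t$ the formula becomes
\[
N^\sigma(t)=e^{-it|D|}N_0(\cdot,\sigma+t)-i\int_\sigma^{\sigma+t}e^{-i(\sigma'-\sigma)|D|}F^{\sigma'}(t+\sigma-\sigma')\,d\sigma' .
\]
Minkowski's inequality in $E$ gives \eqref{w2}. The right-hand side is continuous in $\sigma$ with values in $E$, by dominated convergence and the strong continuity of translations and of $e^{-it|D|}$.
\end{proof}

Given $W\in Y$, we define
\begin{equation}\label{def}
u^\sigma=U(\Re W^\sigma)\,u_0(\cdot,\sigma),\qquad F^\sigma=|D||u^\sigma|^2 .
\end{equation}
Note that $F^\sigma$ is the Hilbert transform of $\de_x|u^\sigma|^2$, so the two have the same Sobolev norms. By Proposition \ref{smooth}, $F^\sigma$ is measurable in $\sigma$ and $\|F^\sigma\|_E\lesssim a(\sigma)$. Thus Lemma \ref{wave} applies, and we set $\Gamma(W)=(N^\sigma)\in Y$. If $\Gamma(W)=W$, then $(u,N)$ solves \eqref{DZ1} and satisfies \eqref{class}.

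\begin{lem}\label{fix}
The map $\Gamma$ has exactly one fixed point in $Y$. At the fixed point, $\sup_\sigma\|W^\sigma\|_E$ and $\int\|F^\sigma\|_Ed\sigma$ are bounded in terms of $r$ and $\|(u_0,N_0)\|_{Z^r}$, uniformly in $T$.
\end{lem}

\begin{proof}
Let $C$ be the constant in \eqref{key}, normalized so that $\|\cdot\|_{\dot H^{1/2}}\le\|\cdot\|_{H^{1/2}}$. Put
\[
B=\|N_0\|_{L^2}+C\|u_0\|_{L^2}\|u_0\|_{H^{\frac12,0}},\qquad
g(\sigma)=B\exp\Big(C\int_\sigma^\infty m\Big).
\]
Let $c=C_{r,G}$ be the constant in \eqref{tame} for $G=g(-\infty)$, and put
\[
g_r(\sigma)=\big(1+\|N_0\|_{H^{r,0}}\big)\exp\Big(c\int_\sigma^\infty a\Big)-1 .
\]
Consider the closed set $\mathcal B$ of those $W\in Y$ such that $\|W^\sigma\|_{L^2_{t,x}}\le g(\sigma)$ and $\|W^\sigma\|_E\le g_r(\sigma)$ for all $\sigma$. For $W\in\mathcal B$, the estimates \eqref{key} and \eqref{tame} give
\begin{align}
\|N_0\|_{L^2}+\int_\sigma^\infty\|F^{\sigma'}\|_{L^2_{t,x}}d\sigma'&\le B+C\int_\sigma^\infty mg=g(\sigma),\label{g0}\\
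\|N_0\|_{H^{r,0}}+\int_\sigma^\infty\|F^{\sigma'}\|_Ed\sigma'&\le\|N_0\|_{H^{r,0}}+c\int_\sigma^\infty a(1+g_r)=g_r(\sigma).\label{gr}
\end{align}
By \eqref{w2}, $\Gamma$ maps $\mathcal B$ into itself.

Now let $W,\widetilde W$ lie in a ball of $Y$ of radius $\Lambda$. By Proposition \ref{smooth} and \eqref{w2}, there is $L=L(r,T,\Lambda)$ such that
\[
\|\Gamma(W)^\sigma-\Gamma(\widetilde W)^\sigma\|_E\le L\int_\sigma^\infty a(\sigma')\|W^{\sigma'}-\widetilde W^{\sigma'}\|_E\,d\sigma' .
\]
Hence on this ball $\Gamma$ has Lipschitz constant $\frac12$ for the equivalent norm
\begin{equation}\label{norm}
\sup_\sigma\ \exp\Big(-2L\int_\sigma^\infty a\Big)\|W^\sigma\|_E .
\end{equation}
Therefore $\Gamma$ has a fixed point in $\mathcal B$. Since $\Lambda$ is arbitrary, it has no other fixed point in $Y$. The bounds follow from \eqref{gr}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
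Let $(u,N)$ be the pair associated with the fixed point. By \eqref{tame} and Lemma \ref{fix},
\begin{equation}\label{ubound}
\|u^\sigma\|_{C([0,T];H^{r+\frac12})}^2\lesssim a(\sigma)
\end{equation}
with a constant independent of $T$. Dominated convergence and the continuity of translations in $z$ give $u\in C([0,T];H^{r+\frac12,0})$. Lemma \ref{wave} gives $N\in C([0,T];H^{r,0})$.

Next we prove uniqueness, for which we take $r=0$. Let $(u,N)$ be any solution on $[0,T]$ that satisfies \eqref{class}. By Fubini's theorem, for almost every $\sigma$ the function $u^\sigma$ belongs to $L^2(0,T;H^{1/2})$ and solves \eqref{lin} with $V=n^\sigma$ and $\varphi=u_0(\cdot,\sigma)$. By Theorem \ref{linear}, $u^\sigma=U(n^\sigma)u_0(\cdot,\sigma)$. By \eqref{class} and \eqref{key}, the function $\sigma\mapsto\||D||u^\sigma|^2\|_E$ is integrable. Lemma \ref{wave} then shows that $(N^\sigma)$ agrees almost everywhere with an element of $Y$, and this element is a fixed point of $\Gamma$. Uniqueness follows from Lemma \ref{fix}. In particular the solutions obtained for different $T$ are compatible, and they define a global solution.

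Statement (i) follows from \eqref{ubound} and from \eqref{w1} combined with \eqref{g0} and \eqref{gr}. Letting $T\to\infty$ in \eqref{gr}, we get $\int\|F^\sigma\|_{L^2(0,\infty;H^r)}d\sigma<\infty$. Hence (ii) follows from \eqref{w1} by dominated convergence.

To prove (iii), we apply Proposition \ref{smooth} and Taylor's formula for each $\sigma$, and then integrate in $\sigma$. It follows that \eqref{def} defines $C^\infty$ maps of $(W,u_0)\in Y\times H^{r+\frac12,0}$, with values $(u^\sigma)\in L^2_\sigma C([0,T];H^{r+\frac12})$ and $(F^\sigma)\in L^1_\sigma E$. Their derivatives are bounded on bounded sets. By Lemma \ref{wave}, the same is true of $\Gamma$ as a function of $(W,u_0,N_0)$.

The derivative $D_W\Gamma$ has norm at most $\frac12$ for the norm \eqref{norm}. So $1-D_W\Gamma$ is invertible on $Y$, with a bound that is uniform on bounded sets. By the implicit function theorem, the fixed point is a $C^\infty$ function of $(u_0,N_0)$. Differentiating the equation $W=\Gamma(W)$ repeatedly, we see that its derivatives are bounded on bounded sets. Composing with \eqref{def} and Lemma \ref{wave}, we obtain (iii).
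\hfill$\Box$

\section{Proof of Corollaries \ref{reg} and \ref{lwsw}}

\noindent\emph{Proof of Corollary \ref{reg}.}
We may assume $s'>0$. Put $r=s-\frac12$, and let $\Phi:Z^r\to C([0,T];Z^r)$ be the flow map. By uniqueness, $\Phi$ commutes with translations in $z$, and $\Phi(0)=0$.

Let $d\in X$, and let $d=\sum_\mu d_\mu$ be its Littlewood--Paley decomposition, now in the variable $z$. Put $d_{<\mu}=\sum_{\nu<\mu}d_\nu$. Then $\Phi(d)=\sum_\mu\Delta_\mu$, where
\[
\Delta_\mu=\Phi(d_{<\mu}+d_\mu)-\Phi(d_{<\mu})=\int_0^1D\Phi(d_{<\mu}+\theta d_\mu)\,d_\mu\,d\theta .
\]
We translate this identity in $z$ and differentiate $\ell$ times with respect to the translation. By Theorem \ref{main}(iii) and Bernstein's inequality,
\[
\|\de_z^\ell\Delta_\mu\|_{C([0,T];Z^r)}\le C_\ell\,\mu^\ell\|d_\mu\|_{Z^r},\qquad\ell\ge0,
\]
where $C_\ell$ depends only on $\ell$, $r$, $T$ and a bound for $\|d\|_{Z^r}$. Consequently
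\[
\|\Phi(d)_\la\|_{C([0,T];Z^r)}\lesssim\sum_\mu\min\{1,(\mu/\la)^\ell\}\,\|d_\mu\|_{Z^r}.
\]
We choose $\ell>s'$. By Schur's test, $\sum_\la\la^{2s'}\|\Phi(d)_\la\|^2_{C([0,T];Z^r)}\lesssim\|d\|_X^2$, and so $\Phi(d)\in C([0,T];X)$.

The same inequality shows that the tails of this series are uniformly small when $d$ ranges over a compact subset of $X$. Together with the continuity of $\Phi$ on $Z^r$, this gives its continuity on $X$. If $s'>\frac12$, then $H^{0,s'}\subset L^\infty_zL^2_x$, so every solution in $C([0,T];X)$ satisfies \eqref{class}. The last assertion holds because $s$ and $s'$ are arbitrary.
\hfill$\Box$

\medskip
\noindent\emph{Proof of Corollary \ref{lwsw}.}
The second equation of \eqref{DZ1} entered the proofs through two facts only. The group $e^{-it|D|}$ is a strongly continuous unitary group of Fourier multipliers in $x$, and the source term is a bounded Fourier multiplier applied to $\de_x|u|^2$. Both facts hold for the equation $i\de_tn=i\beta\,\de_x|u|^2$, with the trivial group. Since $\beta\,\de_x|u|^2$ is real, real data $n_0$ give a real $n$.
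\hfill$\Box$

\end{document}
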